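\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ry}{{\rm Ry}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\begin{center}
{\Large\bf Threshold and sum rule for the modification of
$\beta$-decay rates by a magnetic monopole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

One magnetic pole would be enough to account for the quantization
of electric charge \cite{Dirac}. None has been found
\cite{Mitsou}, but the question of what a pole would do to
ordinary matter remains, and one possibility is a change in the
life time of $\beta$-active nuclei. Lipkin \cite{Lipkin}
considered the distortion of the nucleus itself. Kostenko and
Yuriev \cite{KY} considered the distortion of the electron states.
They estimated that the field on the scale of the Bohr radius
$r_B$ must be well above $B_0=2.35\times10^9$~G, and concluded
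that a charge $g\sim100\,g_{\min}$ is required, where $g_{\min}$
is the Dirac charge\footnote{The field of $g_{\min}$ at the
distance $r_B$ is exactly $B_0/2$, about ten times the value used
in \cite{KY}.}.

That estimate borrows from the theory of decay in a uniform field,
which has been developed for transitions both to the continuum
\cite{Matese,Fassio} and to bound states
\cite{Kouzakov,Filippov}. For external electromagnetic waves it is
also known that the total rate responds only to the field within
the formation length of the electron \cite{Akhmedov}. We know of
no calculation of the rate in the actual field of a monopole,
which is singular and, for small charges, far from uniform.

In the present paper we carry out this calculation. Let $R$ be the
distance between the monopole and the nucleus, $Q$ the energy
release, $p$ the corresponding electron momentum, and $\lambda$,
$\lambda_0$ the rates with and without the monopole. The results
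are the following.
\begin{enumerate}
\item With the Coulomb field neglected, the relativistic rate is
found exactly for all $g$ and $R$, Eq.~(\ref{exact}). The minimal
charge already gives a large effect at short distances.
\item The change of this rate, integrated over all positions of
the monopole, obeys an exact sum rule, Eq.~(\ref{sumrule}), whose
main term grows as $g^{3/2}$.
\item For a nonrelativistic electron in an arbitrary central
atomic field, the change of the rate is bounded with decays to
bound states included, Eq.~(\ref{necessary}). The resulting
necessary condition on the charge grows with $Q$.
\item When the atomic field is weak in the sense of
Eq.~(\ref{gamma}), $\lambda/\lambda_0$ lies between two constant
multiples of $1+(g/g_{\min})/(1+p^2R^2)$. For $Q\gg Z^2\Ry$, the
least charge that doubles the rate from the distance $r_B$ is
asymptotically
$$ g=\frac87\,\frac{Q}{\Ry}\,g_{\min},\qquad \Ry=13.6\ {\rm eV}.$$
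\end{enumerate}

We put $\hbar$ and the velocity of light equal to one and write
$$ q=\frac{g}{2g_{\min}}=\tfrac12,\,1,\,\tfrac32,\dots,\qquad
b=eB=\frac{q}{R^2},$$
where $B$ is the field at the nucleus. The letters $C$ and $c$
denote positive absolute constants, and $X\asymp Y$ means
$cY\le X\le CY$.

Throughout, the transition is allowed, the nucleus is pointlike
and unpolarized, and both the nucleus and the monopole are at
rest. The nuclear matrix elements and energies are taken to be
unchanged. The golden rule then gives
\begin{equation}\label{rate}
\lambda=\Gamma\sum_{\psi\ {\rm vacant}}
(W-E_\psi)_+^2\,|\psi({\rm nucleus})|^2 .
\end{equation}
Here $W$ is the end-point energy, $x_+=\max(x,0)$, and $\Gamma$
does not depend on the field\footnote{Averaging the $V-A$
probability over neutrino directions and nuclear spins leaves
$\psi^\dagger(1-\gamma_5)\psi$. The $\gamma_5$ term vanishes for
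the states of Section 2, because their radial functions $F$ and
$G$ are real.}. All our statements refer to the model
(\ref{rate}). The new axial force also proposed in \cite{KY} is
not considered.

\section{A nucleus near a monopole}

Place the monopole at the origin and neglect the electric field of
the nucleus, so that $W=m+Q$ and $p^2=W^2-m^2$. Let $\vec\pi$ be
the kinetic momentum and $D=\vec\sigma\cdot\vec\pi$. The angular
problem is solved in \cite{KYG}. The operator
$K=1+\vec\sigma\cdot(\vec r\times\vec\pi)$ anticommutes with
$\sigma_r$. It has the eigenvalue $0$ with multiplicity $2q$, and
the eigenvalues
$$\pm\mu_n,\qquad \mu_n=\sqrt{n(n+2q)},\qquad n=1,2,\dots,$$
with multiplicity $2(n+q)$ each. Every eigenspace is one
rotational multiplet, so the sum of $|\Omega|^2$ over its
normalized eigenspinors $\Omega$ is the multiplicity divided by
$4\pi$.

For the Dirac spinor $r^{-1}(F\Omega,\,-iG\sigma_r\Omega)$ one has
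$$F'-\frac Kr F=(E+m)G,\qquad G'+\frac Kr G=-(E-m)F .$$
Put $E=\sqrt{k^2+m^2}$. For $K=\pm\mu_n$ the regular solutions,
normalized to $\delta(k-k')$, are
$$F=\sqrt{\frac{E+m}{2E}\,kr}\;J_{\mu_n\mp1/2}(kr),\qquad
G=\mp\sqrt{\frac{E-m}{2E}\,kr}\;J_{\mu_n\pm1/2}(kr).$$
The factors $(E\pm m)/2E$ add up to one when the two signs of $K$
are summed. These waves therefore give the density
$k^2\pi^{-2}T_q(kR)\,dk$ at the nucleus, where
$$T_q(x)=\frac{\pi}{2x}\sum_{n\ge1}(n+q)
\left[J^2_{\mu_n-1/2}(x)+J^2_{\mu_n+1/2}(x)\right].$$
Without the monopole, $T_0=1$.

The waves with $K=0$ reach the pole and need a boundary condition.
The rotationally invariant self-adjoint conditions are
$F(0)=\tau G(0)$ with real $\tau$ \cite{Goldhaber,Yamagishi}. We
take any finite $\tau$. Then
$$F=\sqrt{\frac{E+m}{\pi E}}\sin(kr+\delta),\quad
G=\sqrt{\frac{E-m}{\pi E}}\cos(kr+\delta),\quad
\tan\delta=\frac{\tau k}{E+m}.$$
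For $\tau<0$ there is also a bound level, with
$$F^2+G^2=2\kappa_be^{-2\kappa_br},\qquad
\kappa_b=\frac{2m|\tau|}{1+\tau^2},\qquad
E_b=m\,\frac{\tau^2-1}{\tau^2+1}.$$
Let $n_b\in[0,1]$ be its vacant fraction, and $n_b=0$ if
$\tau\ge0$. Substitution in (\ref{rate}) gives the rate:
\begin{multline}\label{exact}
\lambda=\frac{\Gamma}{\pi^2}\int_0^p k^2(W-E)^2
\left\{T_q(kR)+\frac{q}{2k^2R^2}
\left[1-\frac mE\cos(2kR+2\delta)\right]\right\}dk\\
+\Gamma n_b(W-E_b)^2\,\frac{q\kappa_b}{\pi R^2}\,e^{-2\kappa_bR}.
\end{multline}

All terms are nonnegative, and the square bracket is at least
$1-m/E=k^2/E(E+m)$. Hence, for every boundary condition and every
distance,
\begin{equation}\label{close}
\frac{\lambda}{\lambda_0}\ge\frac{q}{2W(W+m)R^2}.
\end{equation}
For $g=g_{\min}$ and $Q=0.3$~MeV the right side is
$(95\ {\rm fm}/R)^2$. At $R=30$~fm the decay is thus at least ten
times faster, while the energy of a nuclear magneton in the field
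is still only 12~keV. There is no threshold in the charge alone.

We shall also need the nonrelativistic limit, $m\to\infty$ at
fixed $k$, $R$ and $\tau$. The braces in (\ref{exact}) become
\begin{equation}\label{S}
S_q(x)=T_q(x)+q\,\frac{\sin^2x}{x^2},\qquad x=kR .
\end{equation}
The expression $k^2\pi^{-2}S_q(kR)\,dk$ is the local density of
states of the Pauli operator $h_q=D^2$ with the regular
(Friedrichs) condition at the pole. Its radial operators are
$-d^2/dr^2+K(K-1)/r^2$, with eigenfunctions
$\sqrt{kr}\,J_{|K-1/2|}(kr)$.

\section{A sum rule}

A monopole in matter acts on many nuclei, and what counts is the
change of the rate summed over their positions. We define this sum
with the weight $e^{-R^2/L^2}$, $L\to\infty$, and begin with the
Pauli density (\ref{S}). Introduce
$$\Sigma_q(y)=e^{-y}\Big\{2qI_{1/2}(y)+\sum_{n\ge1}2(n+q)
\left[I_{\mu_n-1/2}(y)+I_{\mu_n+1/2}(y)\right]\Big\}.$$
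Weber's integral \cite{DLMF},
$$\int_0^\infty e^{-\theta k^2}J_\nu^2(kR)\,k\,dk
=\frac{e^{-y}I_\nu(y)}{2\theta},\qquad y=\frac{R^2}{2\theta},$$
can be applied either in $k$ or in $R$. This gives
\begin{align}
\int_0^\infty e^{-\theta k^2}\frac{k^2}{\pi^2}S_q(kR)\,dk
&=\frac{\Sigma_q(R^2/2\theta)}{8\pi R\theta},\label{heat}\\
\int e^{-R^2/L^2}\frac{k^2}{\pi^2}S_q(kR)\,d^3R
&=\frac{kL^2}{2}\,\Sigma_q(k^2L^2/2).\label{gauss}
\end{align}
In particular, $\Sigma_0(y)=2\sqrt{2y/\pi}$.

The left side of (\ref{heat}) is the spin trace of the heat kernel
of $h_q$ at a regular point. By the local short-time expansion
\cite{Vassilevich}, it equals
$(4\pi\theta)^{-3/2}[2+O(\theta^2)]$; the linear term is the trace
of $\vec\sigma\cdot\vec B$ and vanishes. Thus
$\Sigma_q-\Sigma_0=O(y^{-3/2})$ at large $y$, and this difference
is integrable. Let $w(k)=(W-E)_+^2$. By (\ref{gauss}) and
dominated convergence,
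\begin{multline}\label{limit}
\int dk\,w(k)\int e^{-R^2/L^2}\frac{k^2}{\pi^2}(S_q-1)\,d^3R\\
=\frac12\int_0^\infty w\big(\sqrt{2y}/L\big)
(\Sigma_q-\Sigma_0)\,dy\ \longrightarrow\ Q^2{\cal N}_q,
\end{multline}
where ${\cal N}_q=\frac12\int_0^\infty(\Sigma_q-\Sigma_0)\,dy$.

To find this number we use
$\int_0^\infty e^{-y\cosh a}I_\nu(y)\,dy=e^{-\nu a}/\sinh a$.
Inserting the factor $e^{-y(\cosh a-1)}$ and letting $a\to0$, we
get
\begin{equation}\label{Nlim}
{\cal N}_q=\lim_{a\to0}
\frac{2qe^{-a/2}+4\cosh(a/2)\,[P_q(a)-P_0(a)]}{2\sinh a},
\end{equation}
with $P_q(a)=\sum_{n\ge1}(n+q)e^{-a\mu_n}$. Put
$d_n=n+q-\mu_n$. Then $(n+q)d_n=(q^2+d_n^2)/2$ and $d_n=O(1/n)$.
Expanding $e^{ad_n}$ to first order, with a total remainder
$O(a^2\ln a)$, we have
$$P_q(a)=\Big(-\frac{d}{da}+\frac{aq^2}{2}\Big)
\frac{e^{-qa}}{e^a-1}+\frac a2\sum_{n\ge1}d_n^2+o(a).$$
The Bernoulli expansion of $e^{-qa}/(e^a-1)$ now gives
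$$P_q-P_0=-\frac q2+a\Big(-\frac{q^3}{6}+\frac{q^2}{4}+\frac q6
+\frac12\sum_{n\ge1}d_n^2\Big)+o(a).$$
The constant term cancels in (\ref{Nlim}), and
\begin{equation}\label{N}
{\cal N}_q=\sum_{n\ge1}\Big(n+q-\sqrt{n(n+2q)}\Big)^2
-\frac{q(q-1)(2q-1)}{6}.
\end{equation}
Thus ${\cal N}_{1/2}=0.0151$ and
${\cal N}_1=0.173$.\footnote{The combination ${\cal N}_q+q/2$ is
the regularized value of $-\sum2(n+q)\mu_n$. The same sum occurs
in a different problem, as the Casimir energy of a fermion on a
sphere with magnetic flux \cite{BKW}. The values $0.265$ and
$0.673$ found there agree with (\ref{N}).}

For large $q$ we apply the Abel--Plana formula to $d_n^2$, which
is analytic and bounded for $\re n>0$. Using
$\int_0^\infty d_n^2\,dn=q^3/3$ and $d_0=q$, we obtain
$${\cal N}_q=-\frac q2+4\int_0^\infty
\frac{\im\big[(q+iy)\sqrt{iy(2q+iy)}\,\big]}{e^{2\pi y}-1}\,dy
=\frac{\zeta(3/2)}{\sqrt2\,\pi}\,q^{3/2}-\frac q2+O(q^{1/2}).$$

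It remains to add the difference between the Dirac and Pauli
densities, which lies entirely in the waves with $K=0$. Multiplied
by $4\pi R^2$, its continuum part is
$$\frac{2q}{\pi}\Big[\Big(1-\frac mE\cos2\delta\Big)\cos2kR
+\frac mE\sin2\delta\,\sin2kR\Big].$$
The weighted integral of $\cos2kR$ over $R$ is
$\frac12\sqrt\pi Le^{-k^2L^2}$. It concentrates at $k=0$, where
its coefficient vanishes, and so contributes nothing. The weighted
integral of $\sin2kR$ is bounded by $1/k$ and tends to $1/2k$.
Moreover $m\sin2\delta/2kE=\delta'(k)$, and this function is
bounded. Adding the bound level, we arrive at the sum rule
\begin{equation}\label{sumrule}
\int(\lambda-\lambda_0)\,d^3R=\Gamma\Big[{\cal N}_qQ^2
+\frac{2q}{\pi}\int_0^p(W-E)^2\delta'(k)\,dk
+2qn_b(W-E_b)^2\Big].
\end{equation}
The last two terms depend on the core of the monopole and involve
the spectral density of the lowest wave, which is known from the
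theory of the induced charge \cite{Yamagishi,Dunne}. The first
term does not depend on the core. It says that the monopole acts
as ${\cal N}_q$ additional electron states of zero kinetic energy.

It is convenient to introduce the volume
$v=\int(\lambda/\lambda_0-1)\,d^3R$. In a uniform medium, one
monopole adds as many decays as normally occur in the volume $v$.
Since $E(k)$ is convex, $W-E\ge Q(1-k/p)$, whence
$\lambda_0\ge\Gamma Q^2p^3/30\pi^2$. The phase $\delta$ is
monotonic and $|\delta|<\pi/2$. Therefore, for every boundary
condition,
\begin{equation}\label{volume}
|v|\le\frac{30\pi^2}{p^3}
\Big[|{\cal N}_q|+q+2q\,(1+2m/Q)^2\Big].
\end{equation}

In \cite{Chernob} it was suggested that monopoles speed up the
decay of delayed-neutron precursors in a reactor, and the estimate
of \cite{KY} left this open for $g\ge100\,g_{\min}$. Take
$g=100\,g_{\min}$, so that ${\cal N}_q\approx184$, and $Q=1$~MeV.
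Then (\ref{volume}) gives $|v|<6\times10^{-28}$~cm$^3$, less than
$10^{-4}$ of the volume per atom in a solid. Even one such
monopole per atom, placed at random, would hardly change the mean
rate. This number neglects the Coulomb field, and it does not
apply to monopoles bound to nuclei.

\section{A necessary condition for atoms}

The mechanism of \cite{KY} involves the atomic levels, so we now
restore the electric field and treat the electron
nonrelativistically. From here on the nucleus is at the origin,
$r=|\vec x|$, and energies are multiplied by $2m$. The
Hamiltonians with and without the monopole are
$$h=h_q+U(r),\qquad h_0=-\nabla^2+U(r),\qquad
|U(r)|\le\frac{k_Z}{r},\quad k_Z=\frac{2Z}{r_B}.$$
Here $Z$ is the charge of the daughter nucleus. The mean field $U$
is the same in both cases and is otherwise arbitrary.

We first compare $U$ with $h_q$. Let $r_M$ be the distance from
the monopole. The diamagnetic and Hardy inequalities \cite{Lieb}
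give $\|\psi/r\|\le2\|\vec\pi\psi\|$, and
$\|\vec\pi\psi\|^2\le\|D\psi\|^2+q\|\psi/r_M\|^2$. Since
$K(K-1)\ge0$ in every wave, the radial Hardy inequality gives
$\|\psi/r_M\|\le2\|D\psi\|$. Hence
$$\|\psi/r\|\le2\sqrt{1+4q}\,\|D\psi\| .$$
Alternatively, cut $\psi$ off to the ball $r<R/2$, where
$|e\vec B|\le4b$, and use $R^{-2}\le2b$. This gives
$\|\psi/r\|\le2\|D\psi\|+C\sqrt b\,\|\psi\|$. The two bounds
together imply, for any $\kappa>0$,
\begin{equation}\label{hardy}
\|U(h_q+\kappa^2)^{-1}\|\le C\,\frac{k_Z}{\kappa}
\sqrt{1+s(\kappa)},\qquad s(\kappa)=\frac{q}{1+\kappa^2R^2}.
\end{equation}
In particular, $h$ is self-adjoint on the domain of $h_q$.

Let $d\rho(t)$ be the local density of states of $h$ at the
nucleus, summed over spin and including the bound levels. Define
$d\rho_0$ and $d\rho_q$ likewise for $h_0$ and $h_q$. Suppose that
the levels below some $t_1\le0$ are filled and those above it are
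vacant. The end point is $t_2=t_1+p^2$, where now $p^2=2mQ$. By
(\ref{rate}),
$$\frac{\lambda}{\lambda_0}=\frac{\Phi}{\Phi_0},\qquad
\Phi=\int_{t_1}^{t_2}(t_2-t)^2\,d\rho(t),$$
and $\Phi_0$ is the same integral with $\rho_0$.

We compare these integrals through the Green functions at a
complex energy $z$ with $\eta=\im z>0$. Let $e_a$, $a=1,2$, be the
basis spinors and $\phi_{z,a}=(h-z)^{-1}\delta(\vec x)e_a$. The
smoothed density of states is
$$\tilde\rho(z)=\eta\int\frac{d\rho(t)}{|t-z|^2}
=\eta\sum_a\|\phi_{z,a}\|^2 .$$
For $h_0$ the Green function is $\varphi_z=u(r)/4\pi r$, where
$u''=(U-z)u$, and $\tilde\rho_0(z)=2\eta\|\varphi_z\|^2$.

The first step is to show that $\varphi_z$ is concentrated within
the length
$$\ell=\frac{\sqrt{(\re z)_+}}{\eta}+\frac1{\sqrt\eta}
+\Big(\frac{k_Z}{\eta^2}\Big)^{1/3}.$$
We use a weighted estimate in the spirit of \cite{Combes}. Let
$\vartheta(r)$ be a bounded real Lipschitz function vanishing for
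$r\le\ell$. Multiplying the equation for $u$ by
$\vartheta^2\bar u$ and integrating, we find
$$\|(\vartheta u)'\|^2+\int(U-z)|\vartheta u|^2dr
=\|\vartheta'u\|^2-2i\im\int\vartheta'\bar u\,(\vartheta u)'dr .$$
Put $\kappa_*^2=(\re z)_++k_Z/\ell$, so that
$\kappa_*\le\eta\ell-\sqrt\eta$. The real and imaginary parts give
$$\|(\vartheta u)'\|\le\|\vartheta'u\|+\kappa_*\|\vartheta u\|,
\qquad
\eta\|\vartheta u\|^2\le2\|\vartheta'u\|\,\|(\vartheta u)'\| .$$
It follows that $\|\vartheta u\|\le2\ell\,\|\vartheta'u\|$. Take
successively $\vartheta=(r-\ell)_+^n$, $n=1,2,3$, made constant
beyond a radius that is then sent to infinity. Since
$\eta\ell^2\ge1$, we obtain
\begin{equation}\label{moments}
\|r^nu\|\le C\ell^n\|u\|\quad(n\le3),\qquad
\|(r-\ell)_+^3u'\|\le C\eta\ell^4\|u\| .
\end{equation}

The second step is to use $\varphi_z$ as an approximate Green
function of $h$. Put $\xi=b\ell^2$ and suppose $\xi\le1/144$. Let
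$L=1/(3\sqrt b)$, so that $4\ell\le L<R/2$. In the ball $r<L$
choose the gauge
$$\vec A(\vec x)=\int_0^1y\,e\vec B(y\vec x)\times\vec x\,dy .$$
Then $|\vec A|\le2br$ and $\vec x\cdot\vec A=0$. Also
$\nabla\cdot\vec A=0$, because $\nabla\times\vec B=0$. The terms
linear in $\vec A$ therefore annihilate radial functions.

Let $\chi(r)$ be a smooth cutoff on the scale $L$, equal to 1 for
$r<L/2$ and to 0 for $r>L$. Then
$(h-z)\chi\varphi_ze_a=\delta(\vec x)e_a+j_{z,a}$, where
$$j_{z,a}=\frac{1}{4\pi r}\Big[(A^2-e\vec\sigma\cdot\vec B)\chi u
-2\chi'u'-\chi''u\Big]e_a .$$
Consequently $\phi_{z,a}=\chi\varphi_ze_a-(h-z)^{-1}j_{z,a}$. The
spin trace of the difference of the two Green functions at the
nucleus is
\begin{equation}\label{Delta}
\Delta(z)=-\sum_a(\chi\varphi_{\bar z}e_a,\,j_{z,a})
+\sum_a\big(j_{\bar z,a},\,(h-z)^{-1}j_{z,a}\big).
\end{equation}

By (\ref{moments}), the two terms of $j_{z,a}$ with derivatives of
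$\chi$ have norm at most
$C\eta(\ell/L)^4\|\varphi_z\|\le C\eta\xi^2\|\varphi_z\|$. The
remaining term has norm at most
$Cb\|\varphi_z\|\le C\eta\xi\|\varphi_z\|$. Since
$\|(h-z)^{-1}\|\le1/\eta$, the second sum in (\ref{Delta}) is at
most $C\eta\xi^2\|\varphi_z\|^2$. In the first sum the Zeeman term
has zero trace, and the $A^2$ term is at most
$Cb^2\ell^2\|\varphi_z\|^2\le C\eta\xi^2\|\varphi_z\|^2$. Thus
\begin{equation}\label{key}
|\Delta(z)|\le C\,(b\ell^2)^2\,\tilde\rho_0(z)
\qquad{\rm if}\quad b\ell^2\le1/144 .
\end{equation}
Formula (\ref{Delta}) shows that
$\Delta(\bar z)=\overline{\Delta(z)}$. With the resolvent
identity, this means that $\Delta(z)$ equals
$$\int\Big(\frac1{t-z}-\frac{t}{1+t^2}\Big)\,d(\rho-\rho_0)$$
up to a real constant. In particular
$\im\Delta=\tilde\rho-\tilde\rho_0$, so that
$\tilde\rho\le C\tilde\rho_0$ wherever (\ref{key}) applies.

The third step is to return to real energies, for which we adapt a
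device of Pleijel \cite{Pleijel}. Define
\begin{equation}\label{eps}
\varepsilon=\frac{b+k_Z^{1/2}b^{3/4}}{p^2}
=\frac{\Ry}{Q}\Big[\frac{B}{B_0}
+\sqrt{2Z}\,\Big(\frac{B}{B_0}\Big)^{3/4}\Big].
\end{equation}
Let $\cal C$ be the path
$t_1\to t_1+ip^2\to t_2+ip^2\to t_2$. On its part with
$\eta\ge\varepsilon p^2$ we have $\xi\le6\varepsilon p^2/\eta$ on
the left side, and $\xi\le9\varepsilon p^4/\eta^2$ elsewhere. Put
$$\eta_1=C_1\varepsilon p^2,\qquad
\eta_2=C_1\sqrt\varepsilon\,p^2,\qquad z_j=t_j+i\eta_j .$$
For a large enough constant $C_1$ and $\varepsilon\le c$, the
bound (\ref{key}) holds on $\cal C$ from $z_1$ to $z_2$.

For real $t\ne t_j$, the integral
$$\frac1\pi\im\int_{\cal C}\frac{(t_2-z)^2}{t-z}\,dz$$
equals $(t_2-t)^2$ on $(t_1,t_2)$ and zero outside. On the two end
pieces $\eta<\eta_j$, replace $1/(t-z)$ by $1/(t-z_j)$. With
$d=t-t_j$, the part of the error that contains the constant
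$(t_2-t_j)^2$ is proportional to
$$\Big|\arctan\frac{\eta_j}{d}
-\frac{d\,\eta_j}{d^2+\eta_j^2}\Big|
\le\frac{C\eta_j^2}{|t-z_j|^2}.$$
For the other part we use
\begin{gather*}
|(t_2-z)^2-(t_2-t_j)^2|\le2|t_2-t_j|\eta+\eta^2,\\
\Big|\frac1{t-z}-\frac1{t-z_j}\Big|
\le\frac{\eta_j^2}{\eta\,|t-z_j|^2}.
\end{gather*}
The whole error from the $j$th end is therefore at most
$$C\,\big[(t_2-t_j)^2+\eta_j^2\big]\,\frac{\eta_j^2}{|t-z_j|^2},$$
and by continuity this covers $t=t_j$ as well.

Now integrate over $d(\rho-\rho_0)$. Real constants in $\Delta$
drop out, since $\int_{\cal C}(t_2-z)^2dz$ is real. Let
$\rho_*$ be the maximum of $\tilde\rho_0$ on the part of $\cal C$
with $\eta\ge\varepsilon p^2$. The end pieces, the left side, the
top and the right side give, in this order,
\begin{multline*}
|\Phi-\Phi_0|\le C\rho_*\Big[(p^4\eta_1+\eta_2^3)
+p^4\int_{\eta_1}^\infty\frac{\varepsilon^2p^4}{\eta^2}\,d\eta
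+\varepsilon^2p^6
+\int_{\eta_2}^\infty\eta^2\,
\frac{\varepsilon^2p^8}{\eta^4}\,d\eta\Big]\\
\le C\rho_*\,\varepsilon p^6 .
\end{multline*}
We have proved that, for all $g$, $R$, $Z$ and $Q$ with
$\varepsilon\le c$,
\begin{equation}\label{necessary}
\Big|\frac{\lambda}{\lambda_0}-1\Big|\le C\Lambda\varepsilon,
\qquad\Lambda=\frac{\rho_*p^6}{\Phi_0}.
\end{equation}

The factor $\Lambda$ is computed from the unperturbed atom. It
compares the largest smoothed density of states at the nucleus
with the mean one. For example, take the pure Coulomb field and
$t_1=0$. The continuum density is
$$\frac{d\rho_0}{dt}
=\frac{k_Z}{2\pi\,(1-e^{-\pi k_Z/\sqrt t})}\asymp\sqrt t+k_Z .$$
The bound levels $t=-k_Z^2/4n^2$ have weights $k_Z^3/4\pi n^3$,
at most $Ck_Z$ times their spacing. Hence $\rho_*\le C(p+k_Z)$ and
$\Phi_0\asymp p^6(p+k_Z)$, so that $\Lambda\le C$ for all $Z$ and
$Q$. The same is true for $U=0$.

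The assumption of a sharp boundary between filled and vacant
levels can be relaxed. For $\eta_1\le\eta_0\le p^2$, the weight of
the interval $|t-t_1|\le\eta_0$ is at most
$2\eta_0\tilde\rho(t_1+i\eta_0)\le C\eta_0\rho_*$. Any change of
occupation in this interval thus adds at most
$C\Lambda\eta_0/p^2$ to (\ref{necessary}). The bound accordingly
covers the new bound levels and the compression of orbits invoked
in \cite{KY}, as well as the vacancies left by the removal of
outer electrons.

We conclude that, when $\Lambda$ is bounded, a change of the rate
by a fixed fraction requires $\varepsilon$ to be of order one or
larger. In terms of the charge,
\begin{equation}\label{condition}
\frac{g}{g_{\min}}\gtrsim\frac{R^2}{r_B^2}\,\frac{Q}{\Ry}\,
\min\Big\{1,\Big(\frac{Q}{Z^2\Ry}\Big)^{1/3}\Big\}.
\end{equation}
This is stronger than the condition $B\gtrsim B_0$ whenever
$Q\gg Z^{1/2}\Ry$. No adiabatic approximation has been used.

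\section{The threshold charge}

It remains to see whether (\ref{condition}) is also sufficient.
For $U=0$, Eq.~(\ref{S}) gives
$\lambda/\lambda_0=\bar S_q(pR)$, where
\begin{equation}\label{Sbar}
\bar S_q(X)=\frac{105}{8}\int_0^1y^2(1-y^2)^2S_q(Xy)\,dy .
\end{equation}
We first find the size of this function, and then show that a weak
atomic field changes it little. Below, $s=s(p)$ and
$\omega=b/p^2$.

Let $j\le\mu<j+1$, with $j\ge1$ an integer, and let $N$ be the
largest index with $\mu_N\le\mu$. Then $N\le j$. Also
$\mu_N^2\le j^2+2j$, because $\mu_N^2$ is an integer. Therefore
\begin{equation}\label{count}
\sum_{\mu_n\le\mu}(n+q)=\frac{\mu_N^2+N}{2}
\le\frac{j^2+3j}{2}\le2\sum_{n\le\mu}n .
\end{equation}
The function $I_\nu(y)$ decreases in $\nu\ge0$ \cite{DLMF}. By
(\ref{count}) and summation by parts, the waves with $n\ge1$
contribute to the heat kernel (\ref{heat}) at most twice its free
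value. The same then holds for the integral of
$(t+\kappa^2)^{-2}=\int_0^\infty\theta\,
e^{-\theta(t+\kappa^2)}d\theta$. For the lowest wave we use
$\sin^2x\le\min(1,x^2)$, and obtain
\begin{equation}\label{upper}
\int\frac{d\rho_q(t)}{(t+\kappa^2)^2}
\le\frac{2+q\min(1,\kappa^{-2}R^{-2})}{4\pi\kappa}
\le C\,\frac{1+s(\kappa)}{\kappa}.
\end{equation}
With $\kappa=p$ this gives $\bar S_q\le C(1+s)$.

In the other direction, the lowest wave alone gives
$\bar S_q\ge cs$. If $\omega$ is below a small constant, then
$\bar S_q\ge1/2$ by (\ref{necessary}) with $U=0$. Otherwise
$s\ge\frac12\min(q,\omega)\ge c$. Hence, for all $q$ and $R$,
\begin{equation}\label{twosided}
\bar S_q(pR)\asymp1+s .
\end{equation}

Now let $U$ be present, with $-k_Z^2\le t_1\le0$ and any
occupation of the bound levels. Suppose that
\begin{equation}\label{gamma}
\gamma=\frac{k_Z}{p}\sqrt{1+s}
=2Z\sqrt{\frac{\Ry}{Q}\,(1+s)}
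\end{equation}
is below a small absolute constant. Whenever the norm in
(\ref{hardy}) is at most $1/2$, we have $h\ge-\kappa^2/2$. The
resolvent identity then shows that the last bound in (\ref{upper})
holds for $\rho$ too. This applies in particular to $\kappa=p$.

Take $z$ on the circle with diameter $[-p^2,t_2]$, and put
$Y=p^2/|z-t_2|$. The distance from $z$ to the spectra of $h$ and
$h_q$ is at least $cp^2/Y$. Let $\phi^q_{z,a}$ be the Green
function of $h_q$, and $M=(1+s)/p$. The spectral theorem gives
$$\|\phi_{z,a}\|+\|\phi^q_{z,a}\|\le CY\sqrt M,\qquad
\|U(h-\bar z)^{-1}\|\le C\gamma Y .$$
Since $\phi_{z,a}-\phi^q_{z,a}=-(h-z)^{-1}U\phi^q_{z,a}$, it
follows that
$$\Big|\int\frac{d(\rho-\rho_q)}{(t-z)^2}\Big|
=\Big|\sum_a\big[(\phi_{\bar z,a},\phi_{z,a})
-(\phi^q_{\bar z,a},\phi^q_{z,a})\big]\Big|\le C\gamma Y^3M .$$
For $t\ge-p^2/2$ we have
$$(t_2-t)_+^2=-\frac1{6\pi i}\oint\frac{(t_2-z)^3}{(t-z)^2}\,dz,$$
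and the factor $(t_2-z)^3$ compensates $Y^3$. Thus
$$\Big|\int(t_2-t)_+^2\,d(\rho-\rho_q)\Big|\le C\gamma p^7(1+s).$$
Replacing $t_2=p^2[1+O(\gamma^2)]$ by $p^2$ in the integral over
$\rho_q$ causes a smaller error, by (\ref{upper}).

To account for the filled levels, take
$\kappa=C_2\sqrt\gamma\,p\le p$ with a large constant $C_2$. Since
$1+s(\kappa)\le(1+s)p^2/\kappa^2$, the norm in (\ref{hardy}) is at
most $C/C_2^2\le1/2$. The total weight of all bound levels is then
at most
$$\kappa^4\int\frac{d\rho}{(t+\kappa^2)^2}
\le C\kappa^3[1+s(\kappa)]\le C\sqrt\gamma\,p^3(1+s).$$
Their contribution to $\Phi$ is at most $Cp^4$ times this. The
same estimates hold without the monopole, with $s=0$. Dividing,
and using (\ref{twosided}), we find
\begin{equation}\label{law}
\frac{\lambda}{\lambda_0}=\bar S_q(pR)\,\big[1+O(\sqrt\gamma)\big]
\ \asymp\ 1+\frac{g/g_{\min}}{1+p^2R^2},
\end{equation}
uniformly in the charge, the distance and the shape of the atomic
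potential. For $pR\to0$ one has $\bar S_q\to q$, so in this
nonrelativistic regime the minimal monopole halves the
rate\footnote{Physically this requires $1/m\ll R\ll1/p$. At
shorter distances (\ref{exact}) must be used.}.

Finally, let $pR\to\infty$ with $\omega$ tending to a positive
limit, and take $p$ as the unit of momentum. In (\ref{heat}) we
then have $y\to\infty$ and $q=2b\theta y$. The uniform large-order
expansion of $I_\nu$ \cite{DLMF} gives
$$\sqrt{2\pi y}\,e^{-y}I_\nu(y)=\frac{1+O(1/\nu)}
{(1+\nu^2/y^2)^{1/4}}\,
\exp\Big(-\int_0^\nu{\rm arsinh}\frac{\nu'}{y}\,d\nu'\Big).$$
For $\nu=\mu_n\pm1/2$ this tends to $e^{-2nb\theta}$, and it is
dominated by a geometric sequence in $n$. Hence
$\Sigma_q/\Sigma_0\to b\theta\coth b\theta$, which is the
corresponding ratio for Landau levels. By the continuity theorem
for Laplace transforms \cite{Feller}, the densities of states
converge weakly, and
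$$\bar S_q\to\frac72\,\omega
\Big[1+2\sum_{n\ge1}(1-2n\omega)_+^{5/2}\Big].$$
This is the nonrelativistic form of the uniform-field result
\cite{Matese,Fassio}.

For $\omega\ge1/2$ the limit is $7\omega/2$. For $\omega\le1/2$,
convexity bounds the sum by the integral over $n\ge1/2$, so the
limit is at most $\frac72\omega+(1-\omega)^{7/2}<1.84$. If
$\omega\to0$, then $\bar S_q\to1$ by (\ref{necessary}). A fixed
factor $f\ge2$ is therefore first reached at $\omega=2f/7$. Since
$s\le\omega$ stays bounded, (\ref{law}) carries this over to the
atom. The least charge that shortens the life time $f$ times is
\begin{equation}\label{threshold}
g=\frac{4f}{7}\,\frac{Q}{\Ry}\,\frac{R^2}{r_B^2}\;g_{\min}\,
[1+o(1)],\qquad pR\to\infty,\quad\frac{Z^2\Ry}{Q}\to0 .
\end{equation}

Thus condition (\ref{condition}) is sharp in this regime, and
(\ref{threshold}) takes the place of the estimate
$g\sim100\,g_{\min}$. For tritium, with $Q=18.6$~keV, the leading
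term for doubling the rate from the distance $r_B$ is
$1.6\times10^3\,g_{\min}$. For $Q\ll Z^2\Ry$ we have proved only
the bound (\ref{necessary}) and do not claim that it is sharp.
Forbidden transitions, the readjustment of the mean field, and the
joint effect of relativity and the Coulomb field lie outside the
present treatment.

\end{document}
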